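# On the Verlinde numbers of $GL_r$ at a real quadratic unit

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Consider a finite set of labels, one of which is denoted by $1$. A *modular datum* on this set consists of a symmetric unitary matrix $S$ and a diagonal matrix $T$ of finite order with $T_{11}=1$, subject to the following conditions: $S^2$ is a permutation fixing $1$; $(ST)^3$ is a scalar multiple of $S^2$; the entries $S_{1z}$ are real and nonzero; and the *Verlinde numbers*
$$N_{ab}^c=\sum_z S_{az}S_{bz}\overline{S_{cz}}/S_{1z}$$
lie in $\mathbf N$.

Let $F\in SL_2(\mathbf Z)$ have trace $n+2$ with $n\ge1$. Its eigenvalue $\varepsilon>1$ is a real quadratic unit. Schopieray [S] attaches matrices $S,T$ to $F$ by imitating the character theory of a finite group of Lie type, with $\varepsilon$ in place of the order of the field. For $GL_2$ one recovers the data predicted by Evans and Gannon [EG] for the doubles of near-group categories; see also [GI]. In [S] the construction is shown to give modular data in relative rank one. For $GL_r$ with $r$ arbitrary, the relations between $S$ and $T$ are established there at the levels called aligned, but the condition on the Verlinde numbers remained open.

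**0.2.** In this paper we prove the following result. (The matrix $S$ is defined in 1.3.)

**Theorem.** *Let $r\ge2$.*

(i) *For every $F$ as above, the Verlinde numbers of $GL_r$ are integers.*

(ii) *There is a constant $n_0(r)$ such that, if $n\ge n_0(r)$, all these integers are $\ge0$.*

In 1.4 we show that aligned levels always exist and that the Verlinde numbers do not depend on the level chosen there. Thus, for each $r$ and all but finitely many conjugacy classes of $F$, we obtain modular data of type $GL_r$. If $r$ is prime to $n$ we also obtain modular data of type $SL_r$.

For $n<n_0(r)$ we prove integrality only. We do not treat the unitary groups, and we do not construct categories realizing the data.

**0.3.** We express the Verlinde numbers as twisted traces on a symmetric algebra built from the $E$-polynomials of character varieties. This step follows the method of Hausel, Letellier and Rodriguez-Villegas [HLR1]. Similar formulas for tensor products of representations of $GL_r(\mathbf F_q)$ were found by Letellier [Le] and Scognamiglio [Sc]. In their case positivity is clear, since there is a group. Here we obtain it from an auxiliary Kac–Moody algebra, defined by folding as in [FSS]. Generating series of Kac polynomials were compared with characters of generalized Kac–Moody algebras in [BS].

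**0.4. Notation.** We set $\mathbf e(z)=\exp(2\pi iz)$. Let $q$ be an indeterminate, let $[d]=q^{d/2}-q^{-d/2}$, and let $[d]_\varepsilon>0$ be its value at $q=\varepsilon$. The degree of a Laurent polynomial in $q$ is its highest exponent. We write $p_m$ for power sums and $s_\kappa$ for Schur functions. We write $s_\kappa(p_m\mapsto c_m)$ for the result of substituting $c_m$ for $p_m$ in $s_\kappa$. The partition dual to $\kappa$ is $\kappa'$.

## 1. The matrices $S$ and $T$

**1.1.** Let $\mathbb T=\mathbf Q^2/\mathbf Z^2$ and let $\mathbb T_d$ be the kernel of $F^d-1$ on $\mathbb T$. We have $|\mathbb T_d|=[d]_\varepsilon^2$. Let $\omega$ be the determinant form on $\mathbf R^2$. For $\lambda\in\mathbf Z^2$ let $\mu(\lambda)$ be $1$ if $\lambda\in2\mathbf Z^2$ and $-1$ otherwise. The functions $\psi$ on $\mathbf R^2$ such that
$$\psi(x+\lambda)=\mu(\lambda)\mathbf e(\omega(x,\lambda)/2)\psi(x)\qquad(\lambda\in\mathbf Z^2)$$
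are the sections of a line bundle on $\mathbf R^2/\mathbf Z^2$. They are preserved by composition with any element of $SL_2(\mathbf Z)$.

If $\lambda=F^dx-x\in\mathbf Z^2$, we set $\theta_d(x)=\mu(\lambda)\mathbf e(\omega(x,\lambda)/2)$, so that $\psi(F^dx)=\theta_d(x)\psi(x)$. It follows that $\theta_d$ is a function on $\mathbb T_d$, invariant under $F$ and $-1$, and that $\theta_d=\theta_l^{d/l}$ on $\mathbb T_l$ if $l\mid d$. Since $F$ preserves $\omega$, we have
$$\langle x,y\rangle_d:=\theta_d(x+y)\theta_d(x)^{-1}\theta_d(y)^{-1}=\mathbf e(\omega(x,F^dy-y)).$$
Thus $\theta_d$ is a nondegenerate quadratic form. Factoring $F^d-1$, we see that

(a) $\langle x,y\rangle_d=\langle x+F^lx+\dots+F^{d-l}x,\ y\rangle_l$ *for $l\mid d$, $x\in\mathbb T_d$, $y\in\mathbb T_l$.*

**1.2.** Let $\Gamma_d=\sum_{x\in\mathbb T_d}\theta_d(x)$. The following is a form of the trace formula for the prequantum cat map; compare [Fa].

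(a) *There is $c\in\mathbf C$ with $|c|=1$ such that $\Gamma_d=c^d[d]_\varepsilon$ for all $d\ge1$.*

The operators $(\pi(v)\psi)(x)=\mathbf e(\omega(x,v)/2)\psi(x+v)$ on square integrable sections form the lattice model of the irreducible representation of the Heisenberg group. The operator $U\psi=\psi\circ F$ satisfies $\pi(v)U=U\pi(Fv)$. By Schur's lemma, in the model $L^2(\mathbf R)$ attached to the eigenlines of $F$ we have $(U\psi)(y)=c\,\varepsilon^{1/2}\psi(\varepsilon y)$ with $|c|=1$.

For a Gaussian $\varphi$ on $\mathbf R^2$, the operator $U^d\int\varphi(v)\pi(v)dv$ is of trace class. In either model its trace is the integral of its kernel over the diagonal. Let $\varphi$ tend to the delta function at $0$. In the first model the trace tends to $\Gamma_d/|\det(F^d-1)|$. In the second it tends to $c^d\varepsilon^{d/2}/(\varepsilon^d-1)$. This proves (a).

**1.3.** For each $F$-orbit $o$ in $\mathbb T$ we take variables $X_o=(X_{o,1},X_{o,2},\dots)$, each of degree $|o|$. Let $\Lambda$ be the tensor product of the $\mathbf C$-algebras of symmetric functions in the various $X_o$.

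A *label of degree $r$* is a function $a$ from orbits to partitions such that $\sum_o|o||a(o)|=r$. We declare the basis $s_a=\prod_os_{a(o)}(X_o)$ of $\Lambda$ to be orthonormal. The label $1$ takes $\{0\}$ to the partition $(r)$. For $x\in\mathbb T_d$ with orbit $o$ we set
$$R_d(x)=(-1)^{d-d/|o|}\,p_{d/|o|}(X_o).$$
Let $S$ be the automorphism of the graded algebra $\Lambda$ defined by
$$S(R_d(y))=(-1)^{d-1}u_d(y)/[d]_\varepsilon,\qquad u_d(y)=\sum_{x\in\mathbb T_d}\langle x,y\rangle_d^{-1}R_d(x).$$
The products of degree $r$ of elements $R_d(x)$ are the Deligne–Lusztig elements of [S, 3.3] for $GL_r$. The matrix of $S$ in degree $r$ is that of [S, (5)] for the forms in 1.1.

The inner product of $R_d(x)$ and $R_d(y)$ is the number of $t\in\mathbf Z/d$ such that $F^tx=y$. Hence the span of the $R_d(x)$ is isometric, up to a scalar, to the space of $F$-invariant functions on $\mathbb T_d$. On it $S$ is the Fourier transform, up to sign. Since $\Lambda$ is the symmetric algebra on the sum of these spans, $S$ is symmetric and unitary. Moreover $S^2$ is the permutation $a\mapsto\bar a$ induced by $x\mapsto-x$.

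Applying $S$ to $\exp\sum_dR_d(0)/d$, we find
$$S_{1z}=\prod_os_{z(o)'}\bigl(p_m\mapsto1/[m|o|]_\varepsilon\bigr).\tag{a}$$
Each factor is a Schur function of a geometric progression of positive numbers, so $S_{1z}>0$. We set
$$N_{abc}=\sum_zS_{az}S_{bz}S_{cz}/S_{1z}.$$
Then $N_{ab}^c=N_{ab\bar c}$.

**1.4.** We fix $r\ge2$ and an integer $k$ (the level) prime to $M=2\prod_{d\le r}|\mathbb T_d|$. In degrees $\le r$ we define $S^{(k)}$ like $S$, with $\langle,\rangle_d^k$ in place of $\langle,\rangle_d$. Let $T^{(k)}$ be the algebra automorphism $R_d(x)\mapsto\theta_d(x)^kR_d(x)$. It is diagonal in the basis $(s_a)$.

Multiplication by $k$ on $\mathbb T$ permutes the labels of degree $r$, and $S^{(k)}(s_z)=S(s_{kz})$. Thus $S^{(k)}$ is obtained from $S$ by permuting columns, and it has the same Verlinde numbers. As in 1.3, it is symmetric and unitary with square $a\mapsto\bar a$.

By 1.2(a) we have $\Gamma_d/\Gamma_1^d=[d]_\varepsilon/[1]_\varepsilon^d$. This number is rational for odd $d$. For even $d$ it is a nonzero element of $\mathbf Q(\varepsilon)$ of trace $0$. In particular $\mathbf Q(\varepsilon)\subset\mathbf Q(\mathbf e(1/M))$. So we can choose $k$ such that $\mathbf e(1/M)\mapsto\mathbf e(k/M)$ takes $\varepsilon$ to $\varepsilon^{-1}$. We show:

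(a) *For such $k$, in degree $r$, $(S^{(k)}T^{(k)})^3$ is a scalar multiple of $(S^{(k)})^2$.*

Let $c_d$ be the phase of the Gauss sum of $\theta_d^k$. By our choice of $k$ we have $c_d=(-1)^{d-1}c_1^d$ for $d\le r$; this is the alignment condition of [S]. On the span of the $R_d(x)$, the usual relation for a finite quadratic module gives $(S^{(k)}T^{(k)})^3=(-1)^{d-1}c_d(S^{(k)})^2$. Hence (a) holds with the scalar $c_1^r$.

For a label $z$ let $\Sigma z=\sum_o|z(o)|\sum_{x\in o}x\in\mathbb T_1$. If $r$ is prime to $n$, each label is uniquely a translate, by an element of $\mathbb T_1$, of a label with $\Sigma z=0$. Our matrices are then the tensor products of those of the quadratic module $(\mathbb T_1,\theta_1^{rk})$ and those of [S] for $SL_r$. So the Verlinde numbers of $SL_r$ are among those of $GL_r$.

## 2. Roots and character varieties

**2.1.** Let $I$ be the disjoint union of three nonempty totally ordered finite sets $I_1,I_2,I_3$, and let $(v_i)$ be the standard basis of $\mathbf Z^I$. Let $Q$ be the group of all $\beta\in\mathbf Z^I$ whose coordinate sums over $I_1,I_2,I_3$ have a common value $|\beta|$. We set
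$$(\beta,\gamma)=\sum_{i\in I}\beta_i\gamma_i-|\beta||\gamma|,\qquad g(\beta)=1-(\beta,\beta)/2.$$
A basis of $Q$ is formed by the vectors $v_{i'}-v_i$, where $i'$ is the successor of $i$ in some $I_j$, together with the sum $\alpha_0$ of the three $v_i$ with $i$ minimal. These are the simple roots of a symmetric Kac–Moody algebra $\mathfrak g$ with star-shaped diagram. Its Weyl group $W$ contains the permutations of each $I_j$.

The roots with $|\beta|=0$ are the $v_{i'}-v_i$ with $i\ne i'$ in the same $I_j$. The roots with $|\beta|>0$ lie in $\mathbf N^I$. By an *imaginary root* we always mean a positive one. Real roots have $g(\beta)=0$ and imaginary roots have $g(\beta)\ge1$. An element of $Q$ which is a positive rational multiple of an imaginary root is an imaginary root [K, 5.5].

The map $\beta\mapsto(\beta,|\beta|)$ embeds $Q$ isometrically in a Minkowski space. This has the following consequence.

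(a) *If $\beta,\gamma$ are imaginary roots then $(\beta,\gamma)\le0$, with equality only if they are proportional and isotropic. If $x\in Q$ is orthogonal to an isotropic root $\delta$ then $(x,x)\ge0$, with equality only if $x\in\mathbf Q\delta$.*

We show:

(b) *Let $\gamma$ be a nonempty sum of positive roots. Assume that $(\gamma,\beta)\le0$ for every real root $\beta$ in the sum. Then $\gamma$ is an imaginary root.*

We argue by induction on the height. If $(\gamma,\alpha)>0$ for a simple root $\alpha$, then $\alpha$ is not a summand. So $s_\alpha\gamma$ satisfies the same assumption and has smaller height. If there is no such $\alpha$, the part $\gamma'$ of $\gamma$ on any connected component of its support satisfies $(\gamma',\gamma')=(\gamma',\gamma)\le0$, so it involves $\alpha_0$. Thus the support is connected and [K, 5.4] applies.

**2.2.** We take three sets of variables, with power sums $p_m^{(j)}$ for $j=1,2,3$. We define $\Omega=\Omega(q;p_m^{(j)})$ and $H=H(q;p_m^{(j)})$ by
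$$\Omega=\sum_\kappa\frac{\prod_{j=1}^3s_\kappa(p_m\mapsto p_m^{(j)}/[m])}{s_\kappa(p_m\mapsto1/[m])},\qquad
\log\Omega=\sum_{t\ge1}\frac{H(q^t;p_{tm}^{(j)})}{t\,[t]^2}.\tag{a}$$
The substitution $q\mapsto q^{-1}$ interchanges the terms $\kappa$ and $\kappa'$, so it fixes $\Omega$ and $H$. For $0\ne\beta\in Q\cap\mathbf N^I$ let $H_\beta$ be the coefficient in $H$ of the monomial with exponents $\beta$.

Let $\mathcal M_\beta$ be the variety of triples in $GL_{|\beta|}(\mathbf C)$ with product $1$, taken up to conjugation, which lie in three generic semisimple classes whose eigenvalues have multiplicities $\beta$. Our $H_\beta$ is the function $\mathbb H_\beta(\sqrt q,1/\sqrt q)$ of [HLR1] for genus $0$ and three punctures. We use the following known facts.

* $\mathcal M_\beta$ is empty or smooth of dimension $2g(\beta)$, and its $E$-polynomial is $q^{g(\beta)}H_\beta$ [HLR1, Theorems 1.2.3 and 2.1.5].
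* $\mathcal M_\beta$ is nonempty precisely when $\beta$ is a root [CB], and it is then connected [HLR2].
* If $\beta$ is an imaginary root, middle convolution gives an isomorphism $\mathcal M_\beta\cong\mathcal M_{s_{\alpha_0}\beta}$ for suitable generic eigenvalues [CS], [Y].

Together they give:

(b) *We have $H_\beta\in\mathbf Z[q,q^{-1}]$. It is zero if $\beta$ is not a root. If $\beta$ is a root, it is monic of degree $g(\beta)$, and it equals $1$ when $\beta$ is real. On imaginary roots the function $\beta\mapsto H_\beta$ is $W$-invariant.*

**2.3.** Let $G=\prod_jGL(\mathbf C^{I_j})$. By 2.2(b) we can write $H=\sum_tq^tH^t$, where each homogeneous part of $H^t$ is the character of a virtual polynomial representation of $G$. We denote again by $H_\beta$ the corresponding graded virtual weight space. Traces on it are Laurent polynomials in $q$.

The group $G$ also acts on $\mathfrak g$ and on the integrable $\mathfrak g$-modules with weights in $Q$, in such a way that diagonal matrices act on the $\beta$-weight space by $\beta$. For a root with $|\beta|=0$ we set $H_\beta=\mathfrak g_\beta$.

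Let $\gamma$ be a positive root and let $u\in G$ be a monomial matrix whose permutation fixes $\gamma$. Let $E_h\subset\mathbf C^I$ be spanned by the $v_i$ with $\gamma_i=h$, and let $\gamma(u)=\prod_h\det(u,E_h)^h$. We show:

(a) $\operatorname{tr}(u,H_\gamma)=\gamma(u)q^{g(\gamma)}+$ *terms of lower degree.*

This is clear if $|\gamma|=0$. Otherwise consider the irreducible constituents of $H^t$ in degree $|\gamma|$. Take one whose highest weight $\lambda$ has $g(\lambda)$ minimal. Since non-extremal weights are shorter than extremal ones, $\lambda$ is a weight of no other constituent. So $g(\lambda)\ge t$ by 2.2(b).

Thus, if $t>g(\gamma)$, no constituent has $\gamma$ as a weight. If $t=g(\gamma)$, the only one which does is the one with extremal weight $\gamma$, and it has multiplicity $1$. On its $\gamma$-weight line $u$ acts as $\gamma(u)$. This proves (a).

Next, the series $\sum_\beta(H_\beta-\dim\mathfrak g_\beta)e^\beta$ over the positive roots is $W$-invariant and supported on imaginary roots. By induction on the height it equals $\sum_\lambda c_\lambda\operatorname{ch}V(\lambda)$. Here $c_\lambda\in\mathbf Z[q,q^{-1}]$, $\lambda$ runs over the antidominant imaginary roots, and $V(\lambda)$ is the irreducible integrable module of lowest weight $\lambda$. The weights of $V(\lambda)$ form a $W$-stable set of positive vectors, so none is a real root. A virtual representation of $G$ is determined by its character. We obtain:

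(b) *For $u,\gamma$ as above,* $\operatorname{tr}(u,H_\gamma)=\operatorname{tr}(u,\mathfrak g_\gamma)+\sum_\lambda c_\lambda\operatorname{tr}(u,V(\lambda)_\gamma)$. *If $\gamma$ is real, this equals $\gamma(u)$.*

## 3. Integrality

**3.1.** Let $\mathcal N=\sum N_{abc}\,s_a\otimes s_b\otimes s_c$, where the sum is over all triples of labels of a common degree $\ge0$. A superscript $(j)$ indicates the $j$-th tensor factor. We show:
$$\log\mathcal N=\sum_{d\ge1}\frac1{d\,|\mathbb T_d|}\sum_{y\in\mathbb T_d}H\bigl(\varepsilon^d;u_{dm}^{(j)}(y)\bigr).\tag{a}$$
If $y$ lies in an orbit $o$ of size $l$, then $S(p_m(X_o))=(-1)^{m-1}u_{lm}(y)/[lm]_\varepsilon$. Hence $S(s_\kappa(X_o))=s_{\kappa'}(p_m\mapsto u_{lm}(y)/[lm]_\varepsilon)$. Using 1.3(a) we get
$$\mathcal N=\sum_z\frac{S(s_z)^{\otimes3}}{S_{1z}}=\prod_o\Omega\bigl(\varepsilon^{|o|};u^{(j)}_{|o|m}(y_o)\bigr),\qquad y_o\in o.$$
We now apply 2.2(a) and set $d=t|o|$. Since $[d]_\varepsilon^2=|\mathbb T_d|$, we obtain (a).

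**3.2.** In the rest of the paper we fix labels $a,b,c$ of degree $r$. Let $B_1,B_2,B_3\subset\mathbb T$ be the unions of the orbits on which they take nonempty values. Each $B_j$ has at most $r$ elements. In the $j$-th factor of $\mathcal N$ we keep only the variables $X_{o,i}$ with $o\subset B_j$ and $i\le r$, and set the others to $0$. Then $N_{abc}$ is still the coefficient of $s_a\otimes s_b\otimes s_c$.

We take $I_j=B_j\times\{1,\dots,r\}$, ordered so that $(x,1),\dots,(x,r)$ are consecutive. Let $\phi\in W$ be the permutation $(x,i)\mapsto(Fx,i)$. Let
$$L=\Bigl\{\beta\in Q;\ \sum_{(x,i)\in I}\beta_{(x,i)}\,x=0\text{ in }\mathbb T\Bigr\}.$$
This is a $\phi$-stable subgroup. Let $\Phi$ be the set of positive roots in $L$. The elements of $\Phi$ with $|\beta|=0$ are the $v_{(x,i')}-v_{(x,i)}$ with $i<i'$. Hence $\phi(\Phi)=\Phi$.

Our variables are indexed by the cycles of $\phi$ on $I$. A vector $\beta\in Q$ fixed by $\phi$ is constant on each cycle. Let $X^\beta$ be the monomial whose exponents are these constants.

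Let $\dot\phi\in G$ be a signed permutation matrix over $\phi$ such that the product of its entries along any cycle of length $l$ is $(-1)^{l-1}$. Let $\xi$ be obtained from $\dot\phi$ by multiplying one entry in each cycle by the variable of that cycle. If $x\in B_j\cap\mathbb T_d$, then $\xi^d$ has trace $R_d(x)$ on the span of $v_{(x,1)},\dots,v_{(x,r)}$. We show:
$$\frac1{|\mathbb T_d|}\sum_{y\in\mathbb T_d}H\bigl(q;u^{(j)}_{dm}(y)\bigr)=\sum_{\gamma\in\Phi;\ |\gamma|>0,\ \phi^d\gamma=\gamma}\operatorname{tr}(\xi^d,H_\gamma).\tag{a}$$
For $y\in\mathbb T_d$ we extend the character $\langle\cdot,y\rangle_d^{-1}$ to a character $\zeta$ of $\mathbb T$. Let $h_y\in G$ act on $v_{(x,i)}$ as $\zeta(x)$. By 1.1(a), the trace of $(h_y\xi^d)^m$ on $\mathbf C^{I_j}$ is $u_{dm}^{(j)}(y)$. So the term indexed by $y$ is
$$\operatorname{tr}(h_y\xi^d,H)=\sum_{\gamma;\ |\gamma|>0,\ \phi^d\gamma=\gamma}\zeta\Bigl(\sum\gamma_{(x,i)}x\Bigr)\operatorname{tr}(\xi^d,H_\gamma).$$
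The argument of $\zeta$ lies in $\mathbb T_d$. Averaging over $y$ therefore retains exactly the $\gamma\in L$. This proves (a).

**3.3.** Let $O$ be a $\phi$-orbit in $\Phi$, with $k$ elements. (The level no longer appears.) Let $\sigma_O$ be the sum of its elements and let $\gamma\in O$. We set
$$Z_O=\exp\sum_{t\ge1}\frac1t\operatorname{tr}(\dot\phi^{kt},H_\gamma)\big|_{q\mapsto q^{kt}}\,X^{t\sigma_O}.$$
By 3.1(a) and 3.2(a), $\mathcal N$ is the value at $q=\varepsilon$ of
$$\mathcal N(q)=\prod_{O;\ |\sigma_O|>0}Z_O.$$
Let $N_{abc}(q)$ be the coefficient of $s_a\otimes s_b\otimes s_c$ in $\mathcal N(q)$. We show:

(a) *We have $N_{abc}(q)\in\mathbf Z[q+q^{-1}]$. For fixed $r$, only finitely many polynomials $N_{abc}(q)$ occur as $F,a,b,c$ vary.*

Each $Z_O$ in $\mathcal N(q)$ is a product of factors $\det(1-q^sAX^{\sigma_O})^{\pm1}$. Here $A$ is the action of $\dot\phi^k$ on a weight space of an irreducible polynomial representation of $G$, so it is given by an integer matrix. Hence $\mathcal N(q)$ has coefficients in $\mathbf Z[q,q^{-1}]$. It is fixed by $q\mapsto q^{-1}$, since $H$ is.

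Moreover $N_{abc}(q)$ is determined by the abstract sets $B_j$ with their permutations, by the partitions in $a,b,c$, and by the subset $\{\gamma\in\Phi;|\gamma|\le r\}$ of a finite set. For fixed $r$ there are finitely many possibilities. This proves (a).

Since $\varepsilon+\varepsilon^{-1}=n+2$, part (i) of the theorem follows.

## 4. Positivity

**4.1.** Let $O,k,\gamma$ be as in 3.3. We show:
$$\gamma(\dot\phi^k)=(-1)^{(\gamma,\sigma_O)}.\tag{a}$$
Consider a cycle of $\phi$ on $I$ of length $l$. We write $l=hl'$ and $k=hk'$, with $l',k'$ coprime. Along this cycle $\gamma$ has period $h$; let $s$ be the sum of $h$ consecutive values. The permutation $\phi^k$ splits the cycle into $h$ cycles of length $l'$. On each of them $\dot\phi^k$ has determinant $(-1)^{l'-1+(l-1)k'}$. Hence $\gamma(\dot\phi^k)$ is $-1$ raised to the power
$$\sum s\,(l'-1+(l-1)k'),$$
the sum being over the cycles of $\phi$.

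On the other hand, $(\gamma,\sigma_O)=\sum l'k's^2-k|\gamma|^2$ and $|\gamma|^2\equiv3|\gamma|=\sum l's\pmod2$. So $(\gamma,\sigma_O)\equiv\sum s\,(l'k'+kl')\pmod 2$. Since $lk'=kl'$, the two coefficients of $s$ differ modulo $2$ by $(l'+1)(k'+1)$, which is even. This proves (a).

Let $\eta_O$ be the sign in (a). It is $1$ if $k=1$. From 2.3 we obtain:

(b) *The coefficient of $X^{m\sigma_O}$ in $Z_O$ is $\eta_O^mq^{mkg(\gamma)}+$ terms of lower degree. If $\gamma$ is real, then $Z_O=(1-\eta_OX^{\sigma_O})^{-1}$.*

We also show:

(c) *If $\gamma\ne\gamma'$ are imaginary roots in the same orbit $O$, then $(\gamma,\gamma')\le-2$.*

Write $\gamma'=\phi^t\gamma$ and $x=\gamma-\gamma'$. Since $|x|=0$, the number $(x,x)$ is positive and even. If it were $2$, then $x$ or $-x$ would lie in $\Phi$. This is impossible, because $\Phi$ is $\phi$-stable and the transforms of $x$ under the group $\langle\phi^t\rangle$ have sum $0$. Thus $(x,x)\ge4$, and $(\gamma,\gamma')\le(\gamma,\gamma)-2\le-2$.

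**4.2.** Let $O'\subset\Phi$ be an orbit of mutually orthogonal real roots, and let $w$ be the product of the corresponding reflections. Then $w$ commutes with $\phi$ and preserves $L$. We show:

(a) *If $O$ and $w(O)$ are orbits in $\Phi$, then $Z_{w(O)}$ is obtained from $Z_O$ by the substitution $X^\beta\mapsto X^{w\beta}$.*

Let $\alpha\in O'$. Choose $e\in\mathfrak g_\alpha$ and $f\in\mathfrak g_{-\alpha}$ belonging to an $\mathfrak{sl}_2$-triple. The operator $\nu=\exp(e)\exp(-f)\exp(e)$ acts on $\mathfrak g$ and on each $V(\lambda)$, and it induces $s_\alpha$ on weights.

Since $(\alpha,\sigma_{O'})=2$, 4.1(a) shows that $\dot\phi^{|O'|}$ fixes $e$ and $f$. So it commutes with $\nu$. The operators $\dot\phi^t\nu\dot\phi^{-t}$ with $0\le t<|O'|$ commute with each other, since the sum or difference of two orthogonal real roots is not a root. Their product commutes with $\dot\phi$ and maps each $\gamma$-weight space onto the $w\gamma$-weight space. Now (a) follows from 2.3(b).

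**4.3.** The set of real roots in $L$ is stable under its own reflections. By [D] or [MP, 5.7] it has a canonical simple system $\Pi$, which consists of the real $\alpha\in\Phi$ such that $s_\alpha$ permutes $\Phi-\{\alpha\}$. Distinct elements of $\Pi$ have inner product $\le0$, and every real root in $\Phi$ is a sum of elements of $\Pi$. The set $\Pi_r=\{\alpha\in\Pi;|\alpha|\le r\}$ is finite and $\phi$-stable.

For an orbit $O\subset\Pi_r$ we choose $\alpha_O\in O$. We have $(\alpha_O,\sigma_O)\le2$. Let $J$ be the set of those $O$ for which this number is positive. For $O\in J$ there are two cases.

(i) $(\alpha_O,\sigma_O)=2$. The roots in $O$ are orthogonal. We set $O'=O$ and $\tau_O=\sigma_O$.

(ii) $(\alpha_O,\sigma_O)=1$. Then $O$ is the simple system of an orthogonal sum of root systems of type $A_2$. Their highest roots form an orbit $O'$ of orthogonal roots, with $\sigma_{O'}=\sigma_O$. We set $\tau_O=2\sigma_O$.

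Let $w_O$ be the product of the reflections in the roots of $O'$. It permutes $\Phi-(O\cup O')$. On $\phi$-fixed vectors it is given by
$$w_O\beta=\beta-(\beta,\alpha_O)\tau_O.$$
By 4.1(a),(b), in both cases the product of the series $Z$ attached to the orbits in $O\cup O'$ is $(1-X^{\tau_O})^{-1}$.

For $O,O_1\in J$ we have $(\alpha_O,\tau_{O_1})=2(\tau_O,\tau_{O_1})/(\tau_O,\tau_O)$. These numbers form a symmetrizable generalized Cartan matrix. Let $\mathfrak g'$ be its Kac–Moody algebra. We map its root lattice to $L$ by sending the simple roots to the $\tau_O$. This map need not be injective, but it has finite fibres on the positive cone. Let
$$\Delta=\prod(1-X^x),$$
where $x$ runs over the images of the positive roots of $\mathfrak g'$, counted with multiplicity.

From now on a $\phi$-fixed $\beta\in L$ is called *antidominant* if $(\beta,\tau_O)\le0$ for all $O\in J$. For such $\beta$, consider the irreducible integrable $\mathfrak g'$-module whose lowest weight takes the values $(\beta,\alpha_O)$ on the simple coroots. Let $\chi_\beta$ be the image of its character, normalized so that the lowest weight gives $X^\beta$.

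A series is called *invariant* if it is fixed by all $w_O$, $O\in J$. Each $\chi_\beta$ is invariant, and $\chi_0=1$.

**4.4.** We set
$$P^0=\Delta\prod_{O\text{ real}}Z_O,\qquad P=P^0\prod_{O\text{ imaginary}}Z_O=\sum_\beta P_\beta X^\beta.$$
The first product includes the orbits with $|\sigma_O|=0$. The series $\Delta/(1-X^{\tau_O})$ is fixed by $w_O$. Hence, by 4.2(a) and 4.3, both $P^0$ and $P$ are invariant. We show:

(a) *If $\beta\ne0$, $|\beta|\le r$, and $X^\beta$ occurs in $P^0$ or in $P$, then $\beta$ is an imaginary root.*

First consider $P^0$. By applying reflections $w_O$ which lower the height, we can assume that $\beta$ is antidominant. Now $\beta$ is a sum of elements of $\Pi_r$. If $O\subset\Pi_r$ is not in $J$, then $\sigma_O$ has inner product $\le0$ with every element of $\Pi$, so $(\beta,\alpha_O)=(\beta,\sigma_O)/|O|\le0$. Thus $(\beta,\alpha)\le0$ for all $\alpha\in\Pi_r$, and 2.1(b) applies. The assertion for $P$ follows, since by 2.1(b) a sum of imaginary roots is an imaginary root.

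Now let $\beta\in\Phi$ be a $\phi$-fixed imaginary root with $|\beta|\le r$. We show:

(b) *If $\beta$ is isotropic, write $\beta=m\delta$, where $\delta$ is the smallest positive multiple of $\beta$ in $L$. Then $P_\beta$ is monic of degree $m$.*

(c) *If $\beta$ is not isotropic, then $P_\beta$ has degree $g(\beta)$. Its leading coefficient is the number of multisets $\{\beta_1,\dots,\beta_s\}$ of $\phi$-fixed imaginary roots in $L$ such that $\sum\beta_i=\beta$ and $\sum g(\beta_i)=g(\beta)$.*

We expand the product which defines $P$. By (a) and 4.1(b), each contribution to $P_\beta$ gives a $\phi$-stable multiset $\{\beta_1,\dots,\beta_s\}$ of imaginary roots in $L$ with sum $\beta$, and it has degree $\le\sum g(\beta_i)$. The inequality is strict if one of the $\beta_i$ comes from $P^0$, since the coefficients of $P^0$ are integers.

If $\beta$ is isotropic, then by 2.1(a) all $\beta_i$ are multiples of $\delta$, and they have $g(\beta_i)=1$. This gives (b).

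Otherwise we use the identity
$$g(\beta)-\sum_ig(\beta_i)=-\sum_{i<i'}(\beta_i,\beta_{i'})-(s-1).$$
Join $i\ne i'$ when $(\beta_i,\beta_{i'})\ne0$. By 2.1(a) this graph is connected. So the right side is $\ge0$, and it can vanish only if all the products $(\beta_i,\beta_{i'})$ are $0$ or $-1$. In that case each $\beta_i$ is $\phi$-fixed, by 4.1(c). So the signs in 4.1(b) are all $1$. This gives (c). The number in (c) is at least $1$, because of the multiset $\{\beta\}$.

**4.5.** Since $P$ is invariant, induction on the height gives an expansion
$$P=\sum_{\beta\text{ antidominant}}m_\beta\chi_\beta,\qquad m_\beta\in\mathbf Z[q,q^{-1}],\quad m_0=1.$$
If $\beta\ne0$, $|\beta|\le r$ and $m_\beta\ne0$, then $\beta$ is an imaginary root. Indeed, either $P_\beta\ne0$ and 4.4(a) applies, or by induction $\beta$ is the sum of an imaginary root and some vectors $\tau_O$, and then 2.1(b) applies. We show:

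(a) *If $\beta$ is an antidominant imaginary root with $|\beta|\le r$, then $m_\beta$ has the same degree as $P_\beta$ and has positive leading coefficient. If $\beta$ is isotropic, then $m_\beta=P_\beta$.*

We argue by induction on the height. Let $\gamma\ne\beta$ be such that $m_\gamma\ne0$ and $X^\beta$ occurs in $\chi_\gamma$. Then $\gamma$ is an imaginary root. Any weight which contributes to $X^\beta$ gives an expression
$$\beta=\gamma+x,\qquad x=\sum_{O\in J}t_O\tau_O,\quad t_O\in\mathbf N,$$
in which $t_O>0$ for some $O$ with $(\gamma,\tau_O)<0$. Hence
$$g(\beta)-g(\gamma)=-\tfrac12(\beta,x)-\tfrac12(\gamma,x)\ge-\tfrac12(\gamma,x)>0.\tag{b}$$
In particular $\beta$ is not isotropic, and this proves the last assertion of (a).

Assume now that $\beta$ is not isotropic. If $\gamma$ is not isotropic, then $m_\gamma$ has degree $g(\gamma)<g(\beta)$. So let $\gamma=m\delta$ be as in 4.4(b); then $m_\gamma$ is monic of degree $m$. If $(\delta,x)\le-2$, then (b) gives $g(\beta)>m$.

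It remains to consider the case $(\delta,x)=-1$. Each $(\delta,\tau_O)$ is $\le0$ and divisible by $|O|$. Hence $x=\alpha+x'$, where $\{\alpha\}\in J$, $(\delta,\alpha)=-1$, and $x'$ is a sum of vectors $\tau_O$ orthogonal to $\delta$. Since $\beta$ is antidominant, $(\alpha,x')+(x',x')=(\beta,x')\le0$. Using 2.1(a), we get
$$g(\beta)=m-(\alpha,x')-\tfrac12(x',x')\ge m+\tfrac12(x',x')\ge m.$$
Equality forces $(x',x')=(\alpha,x')=0$. Then $x'\in\mathbf Q\delta$, and therefore $x'=0$.

We see that the terms $m_\gamma\chi_\gamma$ with $\gamma\ne\beta$ contribute to $X^\beta$ only in degrees $\le g(\beta)$. Their total contribution in degree $g(\beta)$ is the number $D$ of those $\delta$ as above for which
$$\beta=m\delta+\alpha,\qquad m=g(\beta)\ge2,\qquad\{\alpha\}\in J,\qquad(\delta,\alpha)=-1.$$
Here we use that the weight $m\delta+\alpha$ has multiplicity $1$ in $\chi_{m\delta}$.

For each such $\delta$, the vector $\beta-\delta$ is an imaginary root. For $m=2$ it is $s_\alpha\delta$, and for $m\ge3$ we apply 2.1(b). It is $\phi$-fixed, it lies in $L$, and $g(\beta-\delta)=m-1$. So the multiset $\{\delta,\beta-\delta\}$ is counted in 4.4(c).

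Different $\delta$ give different multisets, since $\beta-\delta$ is not isotropic when $m\ge3$ and is not antidominant when $m=2$. Counting also $\{\beta\}$, we see that the leading coefficient of $P_\beta$ is at least $D+1$. Hence the coefficient of $q^{g(\beta)}$ in $m_\beta$ is at least $1$. This proves (a).

**4.6.** We show:

(a) *$N_{abc}(q)$ is zero or has positive leading coefficient.*

The $O\in J$ with $|\tau_O|=0$ are the orbits of the roots $v_{(x,i+1)}-v_{(x,i)}$. They define a subalgebra $\mathfrak l$ of $\mathfrak g'$. It is a product of copies of $\mathfrak{sl}_r$, one for each orbit $o$ in each $B_j$.

Let $\Delta_0$ be the part of $\Delta$ which comes from the roots of $\mathfrak l$. By 4.1(b) we have $\Delta_0^{-1}=\prod_{|\sigma_O|=0}Z_O$. Therefore
$$\mathcal N(q)=(\Delta_0/\Delta)P=\sum_\beta m_\beta\,(\Delta_0/\Delta)\chi_\beta.$$
Now $\Delta_0/\Delta$ is the character of the symmetric algebra on the sum of the positive root spaces of $\mathfrak g'$ not in $\mathfrak l$. So $(\Delta_0/\Delta)\chi_\beta$ is the character of an $\mathfrak l$-module. Its part spanned by the weights $x$ with $|x|=r$ is finite dimensional, and it is zero if $|\beta|>r$.

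As a Laurent polynomial in the $X_{o,i}$, this part is the character of a rational representation of a product of groups $GL_r$. The irreducible character $s_a\otimes s_b\otimes s_c$ occurs in it with a multiplicity $K_\beta\in\mathbf N$. Thus
$$N_{abc}(q)=\sum_{\beta;\ |\beta|\le r}K_\beta m_\beta,$$
and (a) follows from 4.5.

By 3.3(a), for fixed $r$ the polynomials $N_{abc}(q)$ form a finite set. By (a) they are all $\ge0$ at $q=\varepsilon$ once $\varepsilon$ is large enough. This proves part (ii) of the theorem.

**4.7.** We give some examples. A label $z$ of degree $r$ determines a multiset of $r$ points of $\mathbb T$, in which $x\in o$ occurs $|z(o)|$ times. Assume that the three multisets of $a,b,c$ have total sum $0$. Assume also that no three submultisets of a common size strictly between $0$ and $r$ have total sum $0$.

If all the points lie in $\mathbb T_1$ and all the partitions have one row, then 3.3 gives $N_{abc}=H_\beta(\varepsilon)$, where $\beta$ is the vector of multiplicities. So this Verlinde number is $\varepsilon^{-g(\beta)}$ times the $E$-polynomial of $\mathcal M_\beta$ evaluated at $\varepsilon$. For $r=3$ and three distinct points in each label it is $\varepsilon+6+\varepsilon^{-1}=n+8$.

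If instead $r=3$ and each label consists of one orbit of size $3$, the same assumptions give $N_{abc}=\varepsilon-3+\varepsilon^{-1}=n-1$. Thus the Verlinde numbers, as polynomials in $n$, can have negative coefficients, and positivity for $n<n_0(r)$ cannot be proved coefficient by coefficient.
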